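\documentclass{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\fO}{\mathfrak O}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ee}{\mathbf e}
\newcommand{\DL}{\mathrm{DL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\reg}{\mathrm{reg}}
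\newcommand{\pair}[2]{\psi(\langle #1,#2\rangle)}

\title{Stability of Deligne--Lusztig projectors\\ by descent to the Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a split reductive group over a $p$-adic field, with $p$ prime to the order of the Weyl group. Bhattacharya and Chen attached a projector in the Bernstein center to every Deligne--Lusztig parameter and conjectured that it is stable. Bhattacharya and Li proved this in positive depth and, by a separate argument valid for large $p$, for strongly regular parameters of depth zero. We give one short proof for both cases. Near a compact element, the projector is the Fourier transform of an explicit function on the Lie algebra of a centralizer, and this function is stable by its definition. No $L$-packets and no classification of supercuspidal representations are needed. The proof covers all depth-zero parameters, provided the size of the residue field exceeds the number of positive roots.
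\end{abstract}

\tableofcontents

\section{Introduction}

Fix a finite extension $F$ of $\Q_p$, with integers $\fO$ and residue field $k=\mathbb F_q$, and a split connected reductive $F$-group $G$. Choose a split maximal torus $T$, with Weyl group $W$, roots $\Phi$ and positive roots $\Phi^+$. We always assume $p\nmid|W|$. We view the Bernstein center $\fZ(G)$ as an algebra of invariant distributions on $G(F)$, and write $\fZ^r(G)$ for the ideal of elements that kill all irreducible representations of depth greater than $r$.

\subsection{The stable center}

An invariant distribution is \emph{stable} if it vanishes on every test function whose strongly regular stable orbital integrals are zero. The stable elements of $\fZ(G)$ are expected to be those acting by a single scalar on each $L$-packet. In particular they should form a subalgebra, which is the stable center conjecture \cite{BKV15}. Bezrukavnikov, Kazhdan and Varshavsky proposed to approach it through explicit elements, and they proved that the projector onto depth at most $r$ is stable \cite{BKV15,BKV16}.

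There is also a geometric line of work, which we do not use. Hansen \cite{Han} proves stability of the central elements given by Fargues--Scholze excursion operators, and \cite{CF,Fu} study the restriction of Fargues--Scholze parameters to inertia.

\subsection{The depth-$r$ center and the main theorem}

Let $r\in\Z_{(p)}\cap\Q_{\ge0}$. Chen, DeBacker and Tsai \cite{CDT} assign to an irreducible representation of depth $r$ a \emph{Deligne--Lusztig parameter} in the finite set
\[
\DL_0=(\hat T/\!/W)^{[q]},\qquad \DL_r=(\bar\ft^*/\!/W)(k)\quad(r>0).
\]
Here $\hat T$ is the dual torus, $[q]$ denotes fixed points of the $q$-th power map, and $\bar\ft$ is the Lie algebra of the reduction of $T$. The second identification depends on an element $\nu\in\bar F$ of valuation $r$, which we fix. For $r=0$ we take $\nu=1$. Bhattacharya and Chen \cite{BC} constructed algebra homomorphisms
\[
\xi^r:\C[\DL_r]\longrightarrow\fZ^r(G)
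\]
such that $\xi^r(\varphi)$ acts on an irreducible representation of depth $r$ by the value of $\varphi$ at its parameter. They conjectured that the image consists of stable elements.

\begin{thm}\label{thm:main}
Let $r\in\Z_{(p)}\cap\Q_{\ge0}$. If $r=0$, assume $q>|\Phi^+|$. Then $\xi^r(\varphi)$ is stable for every function $\varphi$ on $\DL_r$.
\end{thm}

This contains the main theorem of Bhattacharya and Li \cite{BL}. They prove it for $r>0$, and for $r=0$ when $\varphi$ is the characteristic function of a strongly regular parameter. In depth zero they assume in addition that $p>(e_F+2)n$, where $e_F$ is the absolute ramification index and $n$ is the dimension of a faithful representation of $G$. We need neither this bound nor strong regularity.

\subsection{The depth-zero argument}

The proof in \cite{BL} is spectral. It classifies the representations with a given strongly regular parameter, using regular supercuspidal representations of Levi subgroups, and sorts them into $L$-packets. It then uses the constancy of Plancherel densities on packets and the stability theorem of DeBacker and Reeder \cite{DR}.

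We compute the distribution $z=\xi^0(\varphi)$ instead. It is an alternating sum, over the facets of the building, of class functions $z_x$ on finite reductive groups. Fix $t$ of finite order prime to $p$, with connected centralizer $H$. For $u$ topologically unipotent in $H(F)$, the value $z_x(tu)$ is a combination of Green functions. We rewrite it as the Fourier transform of the restriction to a lattice of one function $c_t$ on $\operatorname{Lie}H$. The point is that $c_t$ is stably invariant and does not depend on $x$. The alternating sum then collapses to the Fourier transform of $c_t$, and a theorem of Waldspurger gives stability.

The passage from Deligne--Lusztig characters through Springer's hypothesis to Waldspurger's theorem is due to DeBacker--Reeder \cite{DR} and Kazhdan--Varshavsky \cite{KV06,KV12}. These inputs therefore already underlie \cite{BL}. The collapse of the alternating sum is an idea of \cite{BKV16}. What we add is to apply these tools to the whole projector at once. We never have to list representations, or the rational classes in a stable class of tori, and we quote no stability result on the group.

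\subsection{The positive depth argument}

For $r>0$ only $t=1$ contributes, and $z_x$ is a Fourier transform by definition, so the same criterion applies directly. The strategy here is that of \cite{BKV16,BL}. We define $c_t$ through eigenvalues, which removes the need to show that certain unions over the building are disjoint, closed and stable.

\subsection{Organization of the article}

Section \ref{sec:not} fixes notation and states the general results we quote. Section \ref{sec:crit} proves the stability criterion. Sections \ref{sec:zero} and \ref{sec:pos} verify it in depth zero and in positive depth.

\section{Notation and conventions}\label{sec:not}

There is nothing to prove for a torus, so we assume $W\ne1$. Thus $p$ is odd. We extend $G\supset T$ to split groups over $\fO$ and put $\ell=\dim T$. Gothic letters denote Lie algebras, and also their $F$-points. For a reductive group $H$ over $F$ or $k$ of split rank $d$, put $\epsilon_H=(-1)^d$.

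Let $\B$ be the reduced building, $\A$ the apartment of $T$, and $\cC\subset\A$ a chamber. We write $G_{x,s}$ and $\fg_{x,s}$ for the Moy--Prasad filtrations, $\G_x$ for the reductive quotient, and a bar for reduction at $x$. Over extensions of $F$, filtrations are indexed by the extension of the normalized valuation of $F$. The sets $G_0$, $G_{0+}$, $\fg_{0+}$ are the unions over $x\in\B$ of $G_{x,0}$, $G_{x,0+}$, $\fg_{x,0+}$. The Haar measure $\mu$ on $G(F)$ is normalized by $\mu(G_{\cC,0+})=1$. Our reference for Bruhat--Tits theory is \cite{KP}.

\paragraph{The form and the logarithm.}
Fix a character $\psi$ of $F$ that induces a nontrivial character of $k$. Since $p\nmid|W|$, there is an invariant symmetric form $\langle\ ,\ \rangle$ on $\fg$ that is perfect over $\fO$ \cite[\S4]{AR}. The annihilator of $\fg_{x,s}$ under $\pair{\ }{\ }$ is $\fg_{x,(-s)+}$. We use the form to identify $\fg^*$ with $\fg$ and $\bar\ft^*$ with $\bar\ft$.

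A \emph{quasi-logarithm} is a conjugation-equivariant morphism $\lambda:G\to\fg$ with $\lambda(1)=0$ and $d\lambda_1=\mathrm{id}$. Fix one defined over $\fO$. (The group $G^{\mathrm{sc}}\times Z(G)^\circ$ has one, say $\lambda_0$, by \cite[Appendix C]{BKV16}. Its isogeny onto $G$ has degree $N$ prime to $p$, and $g\mapsto N^{-1}\lambda_0(g^N)$ descends to $G$.) We use the following properties; see \cite[\S1.8]{KV06} and \cite[Lemmas 8.12 and C.4]{BKV16}.
\begin{itemize}
\item $\lambda:G_{0+}\to\fg_{0+}$ is an analytic isomorphism. We denote its inverse by $\ee$.
\item For $Y\in\fg_{0+}$ and $s\ge0$, we have $\ee(Y)\in G_{x,s}$ if and only if $Y\in\fg_{x,s}$.
\item On $G_{x,s}/G_{x,s+}$, the map $\lambda$ induces the Moy--Prasad isomorphism if $s>0$, and a quasi-logarithm $\lambda_x$ of $\G_x$ if $s=0$.
\end{itemize}

\paragraph{Compact elements.}
The open and closed set $G_0$ consists of the compact elements in the kernel of the Kottwitz homomorphism. An element of $G_0$ lies in $G_{x,0}$ exactly when it fixes $x$. Stably conjugate strongly regular elements are conjugate over the maximal unramified extension $F^{nr}$, by Steinberg's theorem. So if one of them lies in $G_0$, the other does too.

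By a \emph{$p'$-element} we mean an element of finite order prime to $p$. Given a $p'$-element $t\in G_0$, we always write
\[
H=Z_G(t)^\circ,\qquad \fh_{x,s}=\fh\cap\fg_{x,s},\qquad \fh_{0+}=\fh\cap\fg_{0+}.
\]
By the topological Jordan decomposition, each $\gamma\in G_0$ is uniquely $t\,\ee(Y)$ with $t$ a $p'$-element and $Y\in\fh_{0+}$. Both factors are limits of powers of $\gamma$. Hence they lie in every compact subgroup containing $\gamma$, and $\gamma\mapsto(t,Y)$ respects conjugacy under $G(\bar F)$.

Give $\fh$ the self-dual measure and put $\hat f(X)=\int_\fh f(Y)\pair XY\,dY$. Suppose $t\in G_{x,0}$, and let $L=Z_{\G_x}(\bar t)^\circ$. By tame descent, $L$ is the reductive quotient of $H$ at a point of its building (\cite{PY}, \cite[Chapter 12]{KP}), so $\epsilon_L=\epsilon_H$. Averaging over the powers of $t$ shows that $\fh_{x,0}/\fh_{x,0+}=\fl(k)$ and that $\fh_{x,s}$ has annihilator $\fh_{x,(-s)+}$ in $\fh$. It follows that $\vol(\fh_{x,0})=|\fl(k)|^{1/2}$, and that for any function $\phi$ on $V=\fh_{x,-r}/\fh_{x,(-r)+}$,
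\begin{equation}\label{eq:finite}
\int_{\fh_{x,-r}}\phi(X)\pair XY\,dX=
\begin{cases}
\vol(\fh_{x,r})^{-1}\sum_{X\in V}\phi(X)\pair XY,&Y\in\fh_{x,r},\\
0,&Y\in\fh\smallsetminus\fh_{x,r}.
\end{cases}
\end{equation}

\paragraph{Three theorems from harmonic analysis.}
Choose $m\geq 1$ with $mr\in\Z$. Subdivide $\B$ into facets along the hyperplanes on which an affine root takes a value in $\frac1m\Z$. For $z\in\fZ^r(G)$, let $z_x\in C_c^\infty(G(F))$ be the convolution of $z$ with the idempotent $\mu(G_{x,r+})^{-1}1_{G_{x,r+}}$. It depends only on the facet $\sigma$ of $x$. For a finite convex subcomplex $\Sigma$, put
\[
z^\Sigma=\sum_{\sigma\subset\Sigma}(-1)^{\dim\sigma}z_\sigma .
\]

\begin{thm}[{\cite[Theorem 1.6]{BKV16}}]\label{thm:EP}
For $z\in\fZ^r(G)$ and $f\in C_c^\infty(G(F))$, we have $z(f)=\int z^\Sigma f\,d\mu$ for all sufficiently large $\Sigma$.
\end{thm}

The reference treats the unit of $\fZ^r(G)$, and convolving with $z$ gives the general case.

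\begin{thm}[Moy--Tadi\'c \cite{MT}; see also \cite{CT}]\label{thm:MT}
Every $z\in\fZ^r(G)$ is given by a locally integrable function $\gamma\mapsto z(\gamma)$ that is locally constant on the regular semisimple set.
\end{thm}

Let $H\to H'$ be an inner twist of connected reductive $F$-groups. Equip $\fh$ and $\fh'$ with nondegenerate invariant symmetric forms that correspond under the twist, and with the self-dual measures. The twist identifies $\fh/\!/H$ and $\fh'/\!/H'$ with a single $F$-variety $\fc$. We say that $f\in C_c^\infty(\fh)$ and $f'\in C_c^\infty(\fh')$ \emph{match} if $f\,dY$ and $f'\,dY'$ have the same pushforward to $\fc(F)$. By the Weyl integration formula, this is the usual matching of stable orbital integrals.

\begin{thm}[Waldspurger \cite{Wa97,Wa00}]\label{thm:W}
If $f$ and $f'$ match, then $\epsilon_H\hat f$ and $\epsilon_{H'}\hat f'$ match.
\end{thm}

For the sign in this form, see \cite[Appendix B]{KV06} or \cite[\S12]{DR}.

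\section{A criterion for stability}\label{sec:crit}

\subsection{Eigenvalues of commuting pairs}

In a connected reductive group over an algebraically closed field, a \emph{pair} $(t,X)$ consists of a semisimple element $t$ and a Lie algebra element $X$ with $\Ad(t)X=X$. We consider pairs in $G_{\bar F}$ and in reductive quotients at points of $\A$. Each of these groups has $T$, or its reduction, as a maximal torus, and its Weyl group lies in $W$.

Working in the centralizer of $t$, one can conjugate $(t,X_{\mathrm{ss}})$ into $T\times\ft$. The result is unique up to the Weyl group, by conjugacy of maximal tori in its stabilizer. Let $\chi(t,X)$ denote its $W$-orbit. Likewise one can conjugate $(t,X)$ into $B\times\mathfrak b$, for a Borel subgroup $B\supset T$. The projection to $T\times\ft$ then represents $\chi(t,X)$. Over $\bar F$, we call $\chi(t,X)$ \emph{integral} if its points are defined over the integers of $\bar F$.

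\begin{lemma}\label{lem:chi}
\begin{enumerate}
\item[(a)] Let $K/F^{nr}$ be finite and $x\in\A$. Let $(t,X)\in G(K)_{x,0}\times\fg(K)_{x,0}$ be a pair, with $t$ a $p'$-element. Then $\chi(t,X)$ is integral and reduces to $\chi(\bar t,\bar X)$.
\item[(b)] Let $t\in G_0$ be a $p'$-element, and let $X\in\fh$ be regular semisimple in $\fg$. If $\chi(t,\nu X)$ is integral, then $t\in G_{x,0}$ and $X\in\fg_{x,-r}$ for some $x\in\B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Moving $x$ within its facet over $K$, we may assume that it is a rational point. Enlarging $K$ embeds the reductive quotient in a larger one with the same maximal torus, and this does not change $\chi(\bar t,\bar X)$. After enlarging $K$ and conjugating by $T(K)$, we may therefore assume that $G(K)_{x,0}=G(\fO_K)$ and that $(t,X)$ is $G(K)$-conjugate into $B\times\mathfrak b$. Since $G(K)=G(\fO_K)B(K)$, we may conjugate by $G(\fO_K)$ and assume $(t,X)\in B(\fO_K)\times\mathfrak b(\fO_K)$. The claim now holds because projection to $T\times\ft$ commutes with reduction.

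(b) The centralizer $S$ of $X$ is a maximal torus, and it contains $t$. Its splitting field $K$ is tame over $F$, because the Galois group embeds in $W$. So a Galois-fixed point $x$ of the apartment of $S_K$ belongs to $\B$. The bounded element $t$ of $S(K)$ fixes this apartment, whence $t\in G_{x,0}$. Integrality gives $X\in\fs(K)_{-r}\cap\fg\subset\fg(K)_{x,-r}\cap\fg=\fg_{x,-r}$.
\end{proof}

\subsection{The criterion}

Let $c$ be a $W$-invariant complex function on $T(\bar k)\times\ft(\bar k)$. For a $p'$-element $t\in G_0$ and $X\in\fh(\bar F)$, define
\[
c_t(X)=\begin{cases}
c\bigl(\text{reduction of }\chi(t,\nu X)\bigr)&\text{if $\chi(t,\nu X)$ is integral},\\
0&\text{otherwise}.
\end{cases}
\]
This value depends only on the $G(\bar F)$-conjugacy class of $(t,X_{\mathrm{ss}})$. In particular $c_t$ comes from a function on $\fh/\!/H$. That function is locally constant on $F$-points, by continuity of roots.

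\begin{prop}\label{prop:crit}
Let $z\in\fZ^r(G)$, and let $c$ be as above. Suppose that for every $x\in\bar\cC$ the function $z_x$ is supported in $G_{x,0}$, and that
\begin{equation}\label{eq:crit}
z_x(t\,\ee(Y))=\epsilon_G\epsilon_H\int_{\fh_{x,-r}}c_t(X)\pair XY\,dX
\end{equation}
for all $p'$-elements $t\in G_{x,0}$ and all $Y\in\fh_{0+}$. Then $z$ is stable.
\end{prop}

\begin{proof}
By conjugation, the hypothesis holds for every $x\in\B$. By Theorem \ref{thm:MT} and the Weyl integration formula, it suffices to prove $z(\gamma)=z(\gamma')$ for stably conjugate strongly regular $\gamma$ and $\gamma'$. Theorem \ref{thm:EP} shows that $z$ vanishes outside $G_0$, so we may assume $\gamma,\gamma'\in G_0$.

\emph{Step 1: a formula for $z(\gamma)$.} Write $\gamma=t\,\ee(Y_0)$ and fix a compact open subgroup $J\subset G(F)$. The torus $Z_G(\gamma)$ lies in $H$, so $\fg=\fh+(1-\Ad\gamma)\fg$. Hence $Y_0$ has an open neighborhood $U\subset\fh_{0+}$ such that
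\[
J\times U\longrightarrow G(F),\qquad (j,Y)\longmapsto j\,t\,\ee(Y)j^{-1}
\]
is a submersion and $z$ is constant on its image. Let $f\in C_c^\infty(U)$ have integral $1$, and give $J$ volume $1$. The pushforward of $dj\,f(Y)dY$ is a test function times $\mu$, and $z$ takes the value $z(\gamma)$ on this test function.

Apply Theorem \ref{thm:EP} along an increasing sequence of $J$-stable $\Sigma$ exhausting $\B$. Such a sequence is obtained by intersecting the $J$-translates of larger and larger convex subcomplexes. Each $z^\Sigma$ is invariant under conjugation by $J$, and $z_\sigma(t\,\ee(Y))=0$ unless $t\in G_{\sigma,0}$. So \eqref{eq:crit} gives
\[
z(\gamma)=\lim_\Sigma\int_U z^\Sigma(t\,\ee(Y))f(Y)\,dY
=\epsilon_G\epsilon_H\lim_\Sigma\int_\fh n_\Sigma(X)c_t(X)\hat f(X)\,dX,
\]
where $n_\Sigma(X)$ is the sum of $(-1)^{\dim\sigma}$ over the facets of
\[
\{x\in\Sigma:\ tx=x,\ X\in\fg_{x,-r}\}.
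\]
This set is a convex subcomplex. Indeed, the fixed set of $t\in G_0$ is one, and in each apartment the condition on $X$ is given by inequalities $a(x)\ge-r$ for affine roots $a$. Thus the Euler characteristic $n_\Sigma(X)$ is $1$ if the set is nonempty, and $0$ otherwise.

Almost every $X\in\fh$ is regular semisimple in $\fg$. By Lemma \ref{lem:chi}(b), $n_\Sigma(X)\to1$ for almost every $X$ with $c_t(X)\neq0$. Dominated convergence gives
\begin{equation}\label{eq:value}
z(\gamma)=\epsilon_G\epsilon_H\int_\fh c_t(X)\hat f(X)\,dX .
\end{equation}

\emph{Step 2: comparison.} Let $\gamma'=g\gamma g^{-1}$ with $g\in G(\bar F)$, and attach $t',Y_0',H',U'$ to $\gamma'$ as above. Then $g$ carries $(t,Y_0)$ to $(t',Y_0')$. For every Galois element $\tau$ we have $g^{-1}\tau(g)\in Z_G(\gamma)\subset H$. So $\Ad(g):H\to H'$ is an inner twist, and it preserves the form. By their definition, $c_t$ and $c_{t'}$ come from the same function on $\fc(F)$.

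The centralizer of $Y_0$ in $H(F)$ equals that of $\ee(Y_0)$, which is $Z_G(\gamma)(F)$. So $Y_0$ is regular semisimple in $\fh$, and likewise $Y_0'$ in $\fh'$. These two points have the same image in $\fc(F)$, and the maps to $\fc(F)$ are submersive at them. We can therefore choose $f\in C_c^\infty(U)$ and $f'\in C_c^\infty(U')$ that both push forward to the same smooth probability measure on a small neighborhood of this image. By Theorem \ref{thm:W},
\[
\epsilon_H\int_\fh c_t\,\hat f=\epsilon_{H'}\int_{\fh'}c_{t'}\,\hat f'.
\]
By \eqref{eq:value}, this says $z(\gamma)=z(\gamma')$.
\end{proof}

\section{The depth-zero case}\label{sec:zero}

In this section $r=0$, $q>|\Phi^+|$ and $z=\xi^0(\varphi)$. For a $k$-group $M$ we write $|M|$ for $|M(k)|$, and $|M|_p$ for its $p$-part. Maximal tori of $M$ are taken to be defined over $k$.

\subsection{Finite reductive groups and the definition of $\xi^0$}

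Let $M$ be a connected reductive $k$-group, with Deligne--Lusztig characters $R_S^\theta$ and Green functions $Q_S^M$. We quote three formulas. First, by \cite[Proposition 7.5]{DL}, the regular character is
\begin{equation}\label{eq:reg}
\sum_{\rho\text{ irreducible}}\rho(1)\rho=\frac1{|M|_p}\sum_{(S,\theta)}\epsilon_M\epsilon_S R_S^\theta ,
\end{equation}
where the sum is over all maximal tori $S$ and all characters $\theta$ of $S(k)$. Second, let $a\in M(k)$ be semisimple, $L=Z_M(a)^\circ$, and $u\in L(k)$ unipotent. By \cite[Theorem 4.2]{DL},
\begin{equation}\label{eq:char}
R_S^\theta(au)=\frac1{|L|}\sum_{g\in M(k),\ gSg^{-1}\subset L}\theta(g^{-1}ag)\,Q^L_{gSg^{-1}}(u).
\end{equation}
Third, suppose that $L$ has a quasi-logarithm $\lambda_L$ and that $\fl$ has a nondegenerate invariant symmetric form. Let $S\subset L$ be a maximal torus, and let $Z\in\fs(k)$ have centralizer $S$ in $L$. Springer's hypothesis, proved in \cite{Ka} and in this generality in \cite[Theorem A.1]{KV06}, states that
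\begin{equation}\label{eq:springer}
Q_S^L(u)=\frac{\epsilon_L\epsilon_S}{|L|_p\,|S|}\sum_{g\in L(k)}\pair{\Ad(g)Z}{\lambda_L(u)}.
\end{equation}

Let $\Fr$ be the $q$-Frobenius, and put $T_w=T(\bar k)^{w\Fr}$ for $w\in W$. By duality \cite[\S5]{DL}, a character $\theta$ of $T_w$ defines a parameter $[w,\theta]\in\DL_0$, which depends only on the $W$-orbit of $(w,\theta)$. For $x\in\A$ and a maximal torus $S\subset\G_x$, conjugation in $\G_x(\bar k)$ identifies $S(k)$ with some $T_w$. This defines $[S,\theta]\in\DL_0$. An irreducible constituent $\rho$ of $R_S^\theta$ has the well-defined parameter $[\rho]=[S,\theta]$.

By \cite[\S7]{BC}, $z$ acts on an irreducible representation $\pi$ by $\varphi([\rho])$ whenever $\rho$ is a cuspidal constituent of $\pi^{G_{x,0+}}$. The same then holds for every constituent $\rho$. Indeed, the cuspidal support of $\rho$ occurs in $\pi^{G_{y,0+}}$ for some $y$ near $x$, and Harish-Chandra induction preserves Lusztig series. Consequently $z_x$ is supported in $G_{x,0}$, where it is given by
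\begin{equation}\label{eq:zx}
z_x=\frac1{\mu(G_{x,0})}\sum_\rho\varphi([\rho])\,\rho(1)\,\overline{\rho}
=\frac1{|\G_x|}\sum_{(S,\theta)}\epsilon_G\epsilon_S\,\varphi([S,\theta])\,R_S^{\theta^{-1}}.
\end{equation}
Here $\overline\rho$ is the complex conjugate character. The first equality holds because both sides act in the same way on every irreducible $\pi$. The second follows by sorting \eqref{eq:reg} by parameter, since $\mu(G_{x,0})=|\G_x|/|\G_x|_p$ and $\epsilon_{\G_x}=\epsilon_G$.

\subsection{Proof of Theorem \ref{thm:main} for $r=0$}

For $w\in W$, let $\ft_w^{\reg}$ be the set of $Z\in\ft(\bar k)^{w\Fr}$ such that $d\alpha(Z)\ne0$ for all $\alpha\in\Phi$. This set is nonempty (compare \cite[\S12.4]{DR}): the $k$-form $\ft(\bar k)^{w\Fr}$ has $q^\ell$ elements, each $d\alpha$ is nonzero and so kills at most $q^{\ell-1}$ of them, and $|\Phi^+|<q$.

Each such $Z$ has trivial stabilizer in $W$. Otherwise, averaging a lift of $Z$ over the stabilizer gives a lift in characteristic zero with nontrivial stabilizer, and some root vanishes on that lift. In particular the sets $\ft_w^{\reg}$ are pairwise disjoint. So we can define a $W$-invariant function by
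\[
c(a,Z)=\frac{q^{\ell/2}}{|T_w|\,|\ft_w^{\reg}|}\sum_{\theta:T_w\to\C^\times}\varphi([w,\theta])\,\theta(a)^{-1}
\qquad\text{for }(a,Z)\in T_w\times\ft_w^{\reg},
\]
and $c=0$ outside these sets.

We verify \eqref{eq:crit}. Fix $x,t,Y$ and put $L=Z_{\G_x}(\bar t)^\circ$. By Lemma \ref{lem:chi}(a), the restriction of $c_t$ to $\fh_{x,0}$ is inflated from the $L(k)$-invariant function $\bar c(Z)=c(\chi(\bar t,Z))$ on $\fl(k)$. If $Y\notin\fh_{x,0}$, then $t\,\ee(Y)\notin G_{x,0}$, and by \eqref{eq:finite} both sides of \eqref{eq:crit} vanish.

Now let $Y\in\fh_{x,0}$. The reduction $u$ of $\ee(Y)$ is unipotent and commutes with $\bar t$, so it lies in $L(k)$. By equivariance, $\lambda_x$ restricts to a quasi-logarithm of $L$, and $\lambda_x(u)=\bar Y$. Substitute \eqref{eq:char} into \eqref{eq:zx}. Every $g\in\G_x(k)$ contributes the same amount, so
\begin{equation}\label{eq:green}
z_x(t\,\ee(Y))=\frac{\epsilon_G}{|L|}\sum_{S\subset L}\epsilon_S\,b(S)\,Q_S^L(u),
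\qquad b(S)=\sum_\theta\varphi([S,\theta])\,\theta(\bar t)^{-1}.
\end{equation}

For $S\subset L$, let $\fs^{\reg}\subset\fs(k)$ be the subset corresponding to $\ft_w^{\reg}$. Its elements have centralizer $S$, so these subsets of $\fl(k)$ are disjoint. If $\bar c(Z)\ne0$, then $Z_{\mathrm{ss}}$ lies in some $\fs^{\reg}$, which forces $Z=Z_{\mathrm{ss}}$. Hence $\bar c$ is supported on their union, and by definition
\[
\bar c(Z)=\frac{q^{\ell/2}\,b(S)}{|S|\,|\fs^{\reg}|}\qquad\text{for }Z\in\fs^{\reg}.
\]
Average \eqref{eq:springer} over $Z\in\fs^{\reg}$ and insert the result in \eqref{eq:green}. This gives
\begin{align*}
z_x(t\,\ee(Y))
&=\frac{\epsilon_G\epsilon_L}{q^{\ell/2}|L|_p}\cdot\frac1{|L|}\sum_{g\in L(k)}\ \sum_{S\subset L}\ \sum_{Z\in\fs^{\reg}}\bar c(Z)\pair{\Ad(g)Z}{\bar Y}\\
&=\frac{\epsilon_G\epsilon_L}{q^{\ell/2}|L|_p}\sum_{Z\in\fl(k)}\bar c(Z)\pair{Z}{\bar Y}.
\end{align*}
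We have $\epsilon_L=\epsilon_H$ and $q^{\ell/2}|L|_p=|\fl(k)|^{1/2}=\vol(\fh_{x,0})$. So by \eqref{eq:finite} the last expression is the right side of \eqref{eq:crit}. Proposition \ref{prop:crit} shows that $z$ is stable. \qed

\section{The positive depth case}\label{sec:pos}

In this section $r>0$ and $z=\xi^r(\varphi)$.

\subsection{The definition of $\xi^r$}

Regard $\varphi$ as a $W$-invariant function on $\{1\}\times\ft(\bar k)$, equal to zero on the orbits that do not belong to $\DL_r$. In \cite[\S\S3, 5]{BC}, the element $z$ is defined by prescribing $z_x$ for $x\in\bar\cC$. One multiplies $X\in\fg_{x,-r}$ by $\nu$, reduces at $x$ over a ramified extension, applies the Chevalley map and evaluates $\varphi$. Then $z_x$ is the finite Fourier transform of this function of $X$, carried to $G_{x,r}$ by the Moy--Prasad isomorphism. In our notation, $z_x$ is supported in $G_{x,r}$ and
\begin{equation}\label{eq:pos}
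z_x(\ee(Y))=\frac1{\mu(G_{x,r})}\sum_{X\in\fg_{x,-r}/\fg_{x,(-r)+}}\varphi\bigl(\chi(1,\overline{\nu X})\bigr)\pair XY
\qquad\text{for }Y\in\fg_{x,r}.
\end{equation}
Here we take $\psi$ to be the character that occurs in the inverse Fourier transform of \cite{BC}.

\subsection{Proof of Theorem \ref{thm:main} for $r>0$}

Put $c=q^{-\ell/2}\varphi$ on $\{1\}\times\ft(\bar k)$, and $c=0$ elsewhere. We verify \eqref{eq:crit}.

If $t\ne1$, then $t\,\ee(Y)$ is not in the pro-$p$ group $G_{x,r}$. Also $c_t=0$, because reduction is injective on $p'$-elements of $T(\bar F)$. So both sides vanish.

If $t=1$, then $H=G$, and Lemma \ref{lem:chi}(a) gives $c_1(X)=q^{-\ell/2}\varphi(\chi(1,\overline{\nu X}))$ on $\fg_{x,-r}$. The indices $[G_{\cC,0+}:G_{x,r}]$ and $[\fg_{\cC,0+}:\fg_{x,r}]$ are equal, so
\[
\frac{\vol(\fg_{x,r})}{\mu(G_{x,r})}=\vol(\fg_{\cC,0+})=q^{-\ell/2}.
\]
By \eqref{eq:finite}, formula \eqref{eq:pos} together with the support condition is therefore exactly \eqref{eq:crit}. Proposition \ref{prop:crit} shows that $z$ is stable. \qed

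\end{document}
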